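\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\declaretheorem[name=Theorem, numberwithin=section]{thm}
\declaretheorem[name=Lemma, sibling=thm]{lemma}
\declaretheorem[name=Proposition, sibling=thm]{prop}
\declaretheorem[name=Definition, sibling=thm, style=definition]{defn}
\declaretheorem[name=Claim, sibling=thm, style=remark]{claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}

\title{Word spheres and asymptotically spherical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rosendal and Zomback showed that a topological group is asymptotically spherical if it has a suitable coarsely two-point homogeneous action on an asymptotically geodesic space. We give a short proof of their theorem: every maximal length function is constant, up to a bounded error, on the spheres of a word metric, and Fekete's lemma then applies. The same argument shows that the geodesicity assumption can be omitted.
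\end{abstract}

\maketitle

\tableofcontents

\section{Length functions and asymptotic sphericity}

A {\em pseudolength function} on a group $G$ is a map $\ell\colon G\to[0,\infty[$ such that
$$
\ell(1)=0,\qquad \ell(g\inv)=\ell(g),\qquad \ell(fg)\leqslant \ell(f)+\ell(g)
$$
for all $f,g\in G$. If it vanishes only at $1$, it is a {\em length function}. Two pseudolength functions are {\em quasi-isometric} when each is bounded above by an affine function of the other.

Two kinds of examples will concern us. A generating set $V$, which we always take to be symmetric and to contain $1$, defines the {\em word length function}
$$
\rho_V(g)=\min\{n\geqslant 0\;|\;g\in V^n\}.
$$
An isometric action $G\curvearrowright X$ on a metric space with a base point $a$ defines the {\em displacement function}
$$
\tau(g)=d(ga,a).
$$

Let now $G$ be a metrisable topological group. A length function $\ell$ is {\em compatible} if the metric $\ell(f\inv g)$ induces the topology of $G$. A compatible $\ell$ is {\em maximal} if every compatible length function is bounded above by an affine function of $\ell$. All maximal length functions are therefore quasi-isometric. As in \cite{RZ}, the topological groups considered are assumed to have an unbounded maximal length function $\ell$, and $g\to\infty$ stands for $\ell(g)\to\infty$. The orbital map $g\mapsto ga$ of an isometric action is a {\em quasi-isometric embedding} precisely when $\tau$ is quasi-isometric to $\ell$.

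\begin{defn}[\cite{RZ}]
The group $G$ is {\em asymptotically spherical} if $\ell_1(g)/\ell_2(g)$ converges as $g\to\infty$ whenever $\ell_1$ and $\ell_2$ are maximal length functions on $G$.
\end{defn}

C. Rosendal and J. Zomback introduced this notion and derived it from the following geodesicity and homogeneity conditions on an isometric action $G\curvearrowright X$.
\begin{enumerate}
\item[(G)] For every $\eta>1$ there is an $R>0$ such that any two distinct\footnote{In \cite{RZ} the condition is written for all $x,y$. The strict inequality is clearly not intended when $x=y$.} points $x,y\in X$ are joined by a chain $x=z_0,\ldots,z_n=y$ with
$$
\max_i\, d(z_{i-1},z_i)<R\qquad\text{and}\qquad \sum_{i=1}^n d(z_{i-1},z_i)<\eta\cdot d(x,y).
$$
\item[(H)] There is an increasing function $\sigma\colon[0,\infty[\,\to[0,\infty[$ such that, whenever $x,y,z,u\in X$ and $d(x,y)\leqslant d(z,u)$, some $h\in G$ satisfies
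$$
d_{\sf Hausdorff}\big(\{hz,hu\},\{x,y\}\big)<\sigma\big(d(z,u)-d(x,y)\big).
$$
\end{enumerate}
The purpose of this note is to give a simpler proof of their main theorem.

\begin{restatable}[Rosendal--Zomback]{thm}{criterion}\label{thm:main}
Let a metrisable topological group $G$ act isometrically on a metric space $X$, and let $a\in X$ be a point whose orbital map is a quasi-isometric embedding. If {\rm (G)} and {\rm (H)} hold, then $G$ is asymptotically spherical.
\end{restatable}

The theorem covers, for instance, the isometry groups of Euclidean spaces, of regular trees and of the Urysohn space. The only earlier proof known to us is the original one \cite[Section 3]{RZ}, which compares a maximal length function $\ell$ directly with $\tau$. For each $\eta>1$, it selects an element $g$ at which $\tau/\ell$ is nearly extremal and cuts an almost geodesic chain into pieces of size about $\tau(g)$. It then shadows the pieces inductively by products of $g^{\pm1}$ and bounded elements, and finally controls the accumulated errors as $\eta\to1$.

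We compare $\ell$ with a word length function instead. The spheres of a word metric satisfy $S_{m+n}\subseteq S_mS_n$ exactly, so $\frac1n\sup_{S_n}\ell$ converges by Fekete's lemma. It only remains to see that $\ell$ is almost constant on each sphere, and this follows from one application of (H) to a prefix of a shortest word. No extremal element, induction or limit in $\eta$ is required.

Condition (G) is used only with $\eta=2$, and only to produce a word metric. Since a suitable word metric exists for general reasons, the same proof gives a stronger conclusion from weaker assumptions.

\begin{restatable}{thm}{general}\label{thm:general}
Let $G$ be a metrisable topological group with an unbounded maximal length function $\ell$. Suppose that $G$ has an isometric action satisfying {\rm (H)} whose displacement function $\tau$ is bounded on the same subsets of $G$ as $\ell$.
\begin{enumerate}
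\item If $\ell_1$ and $\ell_2$ are pseudolength functions quasi-isometric to $\ell$, then $\ell_1(g)/\ell_2(g)$ converges as $g\to\infty$. In particular, $G$ is asymptotically spherical.
\item If $\rho_A$ and $\rho_B$ are word length functions quasi-isometric to $\ell$, then $\rho_A-\lambda\rho_B$ is bounded for some $\lambda>0$.
\end{enumerate}
\end{restatable}

Several of our ingredients have precedents. Lemma \ref{lem:cartan} isolates the computation behind the inductive step in \cite{RZ}. It is a coarse version of the Cartan decomposition in rank one, and Cartan decompositions were used to study length functions by H. Abels and G. Margulis \cite{AM} and by Y. de Cornulier \cite{Cornulier}. Our word metric is obtained by the usual Milnor--Schwarz argument \cite{Milnor}. Extracting a limit from subadditivity is familiar from the construction of stable norms, and bounded-error results in the spirit of Theorem \ref{thm:general}(2) are due to D. Burago \cite{Burago} for $\Z^n$ and to Abels and Margulis \cite{AM} for reductive groups. What we add is the passage to word spheres through Claim \ref{claim:sphere}.

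\section{A word metric proof of the criterion}

This section contains the entire proof of Theorem \ref{thm:main}. The only result we quote is Fekete's lemma \cite{Fekete}: if a sequence of non-negative reals satisfies $\phi(m+n)\leqslant\phi(m)+\phi(n)$ for all $m,n\geqslant1$, then $\phi(n)/n$ converges to $\inf_{n\geqslant1}\phi(n)/n$.

Fix an isometric action $G\curvearrowright X$ satisfying (H) and a base point $a\in X$. Note that $d(fa,ga)=\tau(f\inv g)$ for all $f,g\in G$.

\begin{lemma}\label{lem:cartan}
Let $R\geqslant0$ and $W=\{w\in G\;|\;\tau(w)<\sigma(R)\}$. If $\tau(f)\leqslant\tau(g)\leqslant\tau(f)+R$, then $g\in Wf^{\pm1}W$.
\end{lemma}

\begin{proof}
Call two points {\em close} if their distance is less than $\sigma(R)$. By (H), there is an $h\in G$ such that every point in either of the pairs $\{ha,hga\}$ and $\{a,fa\}$ is close to a point of the other pair. If $ha$ is close to $a$ and $hga$ is close to $fa$, then
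$$
g=h\inv\cdot f\cdot(f\inv hg)\in WfW.
$$
If either of these fails, then $ha$ must be close to $fa$ and $hga$ must be close to $a$, whence
\[
g=(h\inv f)\cdot f\inv\cdot(hg)\in Wf\inv W.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:limit}
Let $\rho=\rho_V$ be an unbounded word length function that is bounded on the same subsets of $G$ as $\tau$, and let $\ell$ be a pseudolength function that is bounded on $V$. Then there are constants $\lambda,C\geqslant0$ such that
$$
\lim_{\rho(g)\to\infty}\frac{\ell(g)}{\rho(g)}=\lambda\qquad\text{and}\qquad \ell\geqslant\lambda\rho-C.
$$
\end{prop}

\begin{proof}
Put $R=\sup_V\tau<\infty$ and let $W$ be as in Lemma \ref{lem:cartan}. As $\rho$ is bounded on $W$, we have $W\subseteq V^k$ for some $k$. Set $C=4k\cdot\sup_V\ell$ and consider the spheres $S_n=\{g\in G\;|\;\rho(g)=n\}$, all of which are non-empty.

\begin{claim}\label{claim:sphere}
If $f,g\in S_n$, then $|\ell(f)-\ell(g)|\leqslant C$.
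\end{claim}

\begin{proof}[Proof of claim]
By symmetry, assume that $\tau(f)\leqslant\tau(g)$. Write $g=v_1\cdots v_n$ with $v_j\in V$, and let $p=v_1\cdots v_i$ be the shortest prefix, possibly empty, with $\tau(p)\geqslant\tau(f)$. Each letter changes $\tau$ by at most $R$, so $\tau(p)\leqslant\tau(f)+R$, and Lemma \ref{lem:cartan} gives
$$
p\in V^kf^{\pm1}V^k.
$$
In particular, $n=\rho(f)\leqslant\rho(p)+2k\leqslant i+2k$, so $p$ omits at most $2k$ letters of $g$. Hence $g\in pV^{2k}\subseteq V^kf^{\pm1}V^{3k}$, and the claim follows.
\end{proof}

Let $\phi(n)=\sup_{S_n}\ell\leqslant n\cdot\sup_V\ell$. Cutting a shortest word in two shows that $S_{m+n}\subseteq S_mS_n$, so $\phi$ is subadditive. By Fekete's lemma, $\phi(n)/n$ converges to some $\lambda\geqslant0$, and $\phi(n)\geqslant\lambda n$ for all $n$. Both assertions now follow from the claim, which gives
\[
\phi(\rho(g))-C\;\leqslant\;\ell(g)\;\leqslant\;\phi(\rho(g)).\qedhere
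\]
\end{proof}

\criterion*

\begin{proof}
Take $R$ from (G) for $\eta=2$, and set $V=\{v\in G\;|\;\tau(v)<R+2\sigma(0)\}$. We first check that $V$ generates $G$ and that $\rho=\rho_V$ is quasi-isometric to $\tau$.

Given $g$ with $ga\neq a$, choose a chain $a=z_0,\ldots,z_n=ga$ as in (G) with $n$ least possible. No $z_i$ with $0<i<n$ can be deleted, so $d(z_{i-1},z_{i+1})\geqslant R$, and summing over $i$ yields $(n-1)R\leqslant4\tau(g)$. By (H) with $x=y=z_i$ and $z=u=a$, there are $g_i\in G$ with $d(g_ia,z_i)<\sigma(0)$, and we may take $g_0=1$ and $g_n=g$. Then $g_{i-1}\inv g_i\in V$ for all $i$, so $g\in V^n$. If instead $ga=a$, then $g\in V$. Thus $V$ generates $G$ and
$$
\frac{\tau}{R+2\sigma(0)}\;\leqslant\;\rho\;\leqslant\;\frac{4\tau}{R}+1.
$$

Now let $\ell_1$ and $\ell_2$ be maximal length functions. They are quasi-isometric to $\tau$ and hence to $\rho$. By Proposition \ref{prop:limit}, the ratio $\ell_j(g)/\rho(g)$ has a limit $\lambda_j$ as $g\to\infty$, and $\lambda_j>0$ by quasi-isometry. Therefore $\ell_1(g)/\ell_2(g)\to\lambda_1/\lambda_2$.
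\end{proof}

Proposition \ref{prop:limit} applies to $\ell=\tau$ as well. So we also recover the fact, obtained in the course of the original proof, that $\tau/\ell_1$ has a positive limit.

\section{Actions on non-geodesic spaces}

To do without (G), we take the word metric from the following standard result \cite[Proposition 2.72]{Rosendal}, which is restated in \cite{Survey}: {\em every maximal length function on a topological group is quasi-isometric to the word length function of some generating set.}

\general*

\begin{proof}
Every word length function $\rho$ quasi-isometric to $\ell$ is unbounded and has the same bounded sets as $\tau$. So Proposition \ref{prop:limit} applies to $\rho$ and any pseudolength function quasi-isometric to $\ell$, and the resulting limit is positive.

For (1), fix such a $\rho$, which exists by the result just quoted. Then $\ell_1/\rho$ and $\ell_2/\rho$ have positive limits, and so $\ell_1/\ell_2$ converges.

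For (2), applying the proposition with $\rho=\rho_B$ gives $\rho_A\geqslant\lambda\rho_B-C$, where $\lambda=\lim\rho_A/\rho_B>0$. Exchanging $A$ and $B$ gives $\rho_B\geqslant\lambda\inv\rho_A-C'$. Hence
\[
-C\;\leqslant\;\rho_A-\lambda\rho_B\;\leqslant\;\lambda C'.\qedhere
\]
\end{proof}

Rosendal and Zomback ask in \cite[Section 5]{RZ} whether $\rho_A/\ell$ must converge when $A$ is a closed, $\ell$-bounded generating set of an asymptotically spherical Polish group and $\ell$ is maximal. Such a $\rho_A$ is quasi-isometric to $\ell$ \cite[pp.~60--63]{Rosendal}. Theorem \ref{thm:general}(1) thus gives a positive answer for all Polish groups covered by their criterion. Our argument does not address the question for asymptotically spherical groups in general.

\end{document}
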